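\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref,cleveref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cali}[1]{\mathcal{#1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Occ}{Occ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\title{On the fixed points of random separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We find the asymptotic law of the number of fixed points of a uniform separable permutation of size $n$. Divided by $\log n$, it converges to the sum of two independent exponential variables of mean $1/\pi$, one for each end of the diagonal. The proportion of derangements is asymptotic to a constant times $(\log n)^{-2}$. As a consequence, the generating function of separable derangements is not D-finite. These results hold for all substitution-closed classes in the standard regime, with $1/\pi$ replaced by an explicit function of the parameter of the limiting Brownian separable permuton.
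\end{abstract}

\maketitle

\section{Introduction}
The \emph{displacement} of the point $(i,\sigma(i))$ of a permutation $\sigma$ is $\sigma(i)-i$. We write $N_d(\sigma)$ for the number of points with displacement $d$, and $\Fix(\sigma)=N_0(\sigma)$ for the number of fixed points. A \emph{derangement} is a permutation with no fixed point.

Fixed points are well understood in the classes that avoid one pattern of size three, through exact enumeration \cite{RSZ,Elizalde} and limit theorems \cite{MinerPak,HRS1,HRS2}. For instance, their number converges to a sum of two independent geometric variables for $321$-avoiding permutations, and is of order $n^{1/4}$ for $231$-avoiding permutations. For separable permutations, the scaling limit \cite{BBFGP,Maazoun}, the pointwise limit \cite{Pinsky} and the local limit \cite{BBFS} are known, but none of them determines the number of fixed points. Counting separable derangements, and finding the limiting proportion of derangements in a class, are among the open problems collected by Vatter \cite{Vatter}. The present paper answers these questions asymptotically for a large family of classes, which we describe first.

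\subsection{Substitution-closed classes}
The \emph{inflation} $\gamma[\lambda_1,\dots,\lambda_k]$ is obtained from a permutation $\gamma$ of size $k$ by replacing its $i$-th point with a block order-isomorphic to $\lambda_i$. Inflations of increasing and decreasing permutations are called \emph{direct sums} and \emph{skew sums}. A permutation of size at least $4$ is \emph{simple} if it is not a nontrivial inflation.

Let $\cali C$ be a permutation class that contains $12$ and $21$ and is closed under inflation. Let $S(z)$ be the generating function of its simple permutations, and $R_S$ its radius of convergence. We call $\cali C$ \emph{standard} if there is $\kappa\in(0,R_S)$ such that
\begin{equation}\label{eq:standard}
S'(\kappa)=\frac2{(1+\kappa)^2}-1 .
\end{equation}
This is always the case when $\cali C$ has finitely many simple permutations. Separable permutations form the class with $S=0$.

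Set $\Occ_\theta(z)=\sum_\alpha \mathrm{occ}(\theta,\alpha)z^{|\alpha|-2}$, where $\alpha$ runs over the simple permutations of $\cali C$ and $\mathrm{occ}(\theta,\alpha)$ counts the occurrences of the pattern $\theta$ in $\alpha$. The \emph{parameter} $p\in(0,1)$ of a standard class is defined by
\begin{equation}\label{eq:p}
\frac p{1-p}=\frac{1+(1+\kappa)^3\Occ_{12}(\kappa)}{1+(1+\kappa)^3\Occ_{21}(\kappa)} .
\end{equation}
It is shown in \cite{BBFGMP} that uniform permutations in $\cali C$ converge to the biased Brownian separable permuton $\mu^p$. Separable permutations have $p=1/2$. We refer to \cite{BFW} for a survey on permutons.

Throughout, $\sigma_n$ denotes one of the following:
\begin{itemize}
\item a uniform permutation of size $n$ in a standard class of parameter $p$;
\item a permutation of size $n$ sampled from $\mu^p$. This is the permutation coded by a uniform plane binary tree with $n$ leaves, whose nodes are independently direct sums with probability $p$ and skew sums otherwise.
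\end{itemize}

\subsection{The number of fixed points}
Write $\Fix=\Fix^-+\Fix^+$, where $\Fix^-$ counts the fixed points $i\le n/2$. Set
\[a=\frac{p}{2\pi(1-p)^2},\]
so that $a=1/\pi$ for separable permutations. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cali E^-,\cali E^+$ be independent exponential variables of mean $1$. Then
\[\frac1{\log n}\bigl(\Fix^-(\sigma_n),\Fix^+(\sigma_n)\bigr)\xrightarrow[n\to\infty]{d}(a\,\cali E^-,a\,\cali E^+).\]
Moreover, with probability tending to one, $\sigma_n$ has no fixed point between $n/\log n$ and $n-n/\log n$.
\end{theorem}

In particular, for separable permutations the limit of $\Fix(\sigma_n)/\log n$ has density $\pi^2xe^{-\pi x}$.

\subsection{Derangements}
\Cref{thm:main} implies that the proportion of derangements tends to zero. We also obtain the rate.

\begin{theorem}\label{thm:local}
For every $m\ge0$ there is $c_m\in(0,\infty)$, depending on the model, such that
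\[\Prob(\Fix(\sigma_n)=m)\sim\frac{c_m}{(\log n)^2}.\]
\end{theorem}

Thus the number of separable derangements of size $n$ is asymptotic to
\[C\,(3+2\sqrt2)^n\,n^{-3/2}(\log n)^{-2}\]
for some $C>0$. We have no closed form for $C$ or for the $c_m$.

A class with finitely many simple permutations has an algebraic generating function \cite{AlbertAtkinson}, and so do its alternating permutations, its even permutations and its involutions \cite{BHV}. Derangements behave differently.

\begin{corollary}\label{cor:dfinite}
The generating function of the derangements of a standard class is not D-finite. In particular, it is not algebraic.
\end{corollary}

\subsection{Displacements along an ancestral line}
Our starting point is Maazoun's construction \cite{Maazoun} of $\mu^p$ from a Brownian tree with signed branching points. There, the image of a point is the total mass of the subtrees that the signs place before it. To compute the averaged permuton, he splits the subtrees grafted on the ancestral line of a point into four families, according to side and sign, whose masses are given by stable subordinators of index $1/2$. The displacement of the point is the difference of two of these masses.

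We use the same decomposition in the discrete tree, where the displacement becomes a random walk attracted to the symmetric $1/2$-stable law. To this we add one remark: points with equal displacement form an increasing sequence. The subtrees that contain them are therefore never inverted with each other, so the size of one does not shift the others. This gives a closed nonlinear equation for the generating function of $N_d$.

The Green function of the walk decays like $|d|^{-1/2}$, so that its square only just fails to be summable. This is the source of all the logarithms. The same mechanism governs critical branching random walk in dimension four \cite{LeGallLin,Zhu}, which guided our analysis.

\subsection{Comments and perspectives}
The constant $a$ can be read on the density $\alpha_p$ of $\E\mu^p$. Rescaling the integral formula of \cite{Maazoun} near the origin gives
\[\lim_{x\to0}x\,\alpha_p(x,x)=\frac{3p^2(1-p)^2}{2\pi}\int_0^1\frac{t\,(1-t)^{-1/2}\,dt}{\bigl(p^2(1-t)+2(1-p)^2t\bigr)^{5/2}}=a .\]
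So the mean $2a\log n$ suggested by \cref{thm:main} agrees with the integral of $\alpha_p$ along the diagonal, cut off at distance $1/n$ from the corners. The fluctuations, however, come from all the scales between $1$ and $n$.

Our method says nothing about the substitution-closed classes that fail \eqref{eq:standard}, nor about cycles of length two or more, whose points need not form an increasing sequence.

The paper is organized as follows. \Cref{sec:defs} puts both models in a common form and gathers some random walk estimates. \Cref{sec:u} studies $N_d$ in a permutation of random size. \Cref{sec:survival} deals with the subtrees grafted on an infinite ancestral line. In \cref{sec:size} we return to a fixed size, and \cref{sec:proofs} concludes.

\section{Definitions}\label{sec:defs}
We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ when also $g\lesssim f$. Constants depend only on the model, unless stated otherwise. We use the convention $0^0=1$.

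\subsection{Gadgets}
In $\gamma[\lambda_1,\dots,\lambda_k]$, the displacements of the points of the $i$-th block are those of $\lambda_i$ increased by the \emph{shift}
\[x_i=\sum_{l>i,\ \gamma(l)<\gamma(i)}|\lambda_l|\ -\sum_{l<i,\ \gamma(l)>\gamma(i)}|\lambda_l| .\]
Hence $N_d(\gamma[\lambda_1,\dots,\lambda_k])=\sum_iN_{d-x_i}(\lambda_i)$. The next observation is used throughout.

\begin{observation}\label{obs:key}
The indices $i$ such that $N_{d-x_i}(\lambda_i)>0$ form an increasing subsequence of $\gamma$. If $i$ and $l$ belong to a common increasing subsequence of $\gamma$, possibly with $i=l$, then $x_i$ does not depend on $\lambda_l$.
\end{observation}

A \emph{gadget} is a permutation whose points are divided into \emph{slots} and \emph{atoms}. Given a random gadget $\gamma$, we define a random permutation recursively by
\[\Pi=\gamma[\Pi_1,\dots,\Pi_{|\gamma|}],\]
where the $\Pi_i$ at the slots are independent copies of $\Pi$, and $\Pi_i=1$ at the atoms. We keep track of the underlying Galton--Watson tree of gadgets. Set $\xi=|\Pi|$, and let $\Pi^{(n)}$ be $\Pi$ conditioned on $\xi=n$. Let $m_0$ be the mean number of atoms of $\gamma$. Let $m_\oplus$ and $m_\ominus$ be the mean numbers of increasing and of inverted pairs of slots. We assume:
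\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} the mean number of slots is $1$, $|\gamma|$ has an exponential moment, and $m_\oplus,m_\ominus>0$ with $m_\oplus/m_\ominus=p/(1-p)$;
\item\label{G2} $\Pi$ takes the values $1$ and $21$ with positive probability.
\end{enumerate}
The tree is critical, so $\Pi$ is almost surely finite.

A \emph{layer} is a gadget with a distinguished slot $*$ that is left empty, all the other points being filled. These other points are the \emph{siblings}. A sibling is \emph{direct} if it forms an increasing pair with $*$, and \emph{inverted} otherwise. The \emph{size} of a layer is the total size of the contents of its siblings. By \ref{G1}, the formula
\[\E^*[\,\cdot\,]=\E\sum_{*\text{ slot of }\gamma}(\,\cdot\,)\]
defines a probability law on layers.

The shift $X=x_*$ and the shifts of the direct siblings do not depend on what is put in $*$. For $y\in\Z$, set
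\[n^-(y)=\sum_{l<*,\ l\text{ direct}}N_{-y-x_l}(\Pi_l),\qquad n^+(y)=\sum_{l>*,\ l\text{ direct}}N_{-y-x_l}(\Pi_l).\]
These are the numbers of fixed points in the left and right direct siblings, when the whole layer is shifted by $y$. Our last assumption is:
\begin{enumerate}[label=(G\arabic*),leftmargin=*,start=3]
\item\label{G3} $\Prob^*\bigl(X=x,\ n^-(y)=n^+(y)=0\bigr)\gtrsim(1+|x|)^{-3/2}$ for all $x,y\in\Z$.
\end{enumerate}

Let $\Lambda_1,\Lambda_2,\dots$ be independent layers of law $\Prob^*$, with shifts $X_1,X_2,\dots$. Let $r_k$ be the total size of the first $k$ layers, and set
\[D_k=X_1+\dots+X_k,\qquad G(d)=\sum_{k\ge0}\Prob(D_k=d).\]
Note that $|D_i|\le r_k$ for $i\le k$.

\subsection{A few estimates}
We use the smooth implicit-function theorem \cite[Thm.~VII.3]{FS}. By \ref{G1} and \ref{G2}, it applies to the equation
\[h(x)=\E\bigl[x^{\#\text{atoms}}\,h(x)^{\#\text{slots}}\bigr]\]
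satisfied by $h(x)=\E x^\xi$. It says that $1$ is the only singularity of $h$ on the unit circle, and that near $1$ the function $h$ is a convergent series in $\sqrt{1-x}$. Expanding the equation to second order gives
\begin{equation}\label{eq:h}
h(x)=1-c_*\sqrt{1-x}+O(1-x),\qquad c_*^2=\frac{m_0}{m_\oplus+m_\ominus}.
\end{equation}
By singularity analysis, for some $C>0$,
\begin{equation}\label{eq:xi}
\Prob(\xi=n)=Cn^{-3/2}\bigl(1+O(1/n)\bigr).
\end{equation}

Call a finite measure on $\Z^r$ \emph{tame} if each of its marginals gives mass $O((1+|k|)^{-3/2})$ to every $k\in\Z$. Consider a combination $\sum_lc_l|\Pi_l|$, with coefficients $|c_l|\le2$ that are fixed given $\gamma$. If it equals $k\ne0$, then $|\Pi_l|\ge|k|/(2|\gamma|)$ for some $l$ with $c_l\neq0$. Conditioning on the other contents and using \eqref{eq:xi}, this has probability $O(|\gamma|^{5/2}|k|^{-3/2})$ given $\gamma$. Since $|\gamma|$ has all its moments, the law of the size of a layer is tame. So are all the measures below that record shifts, or differences of two shifts, summed over tuples of at most three points of $\gamma$.

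\begin{lemma}\label{lem:walk}
Let $\Xi_J$ be a sum of $J\ge1$ independent copies of $\xi$.
\begin{enumerate}
\item For $i\ge1$, $\Prob(\Xi_J=i)\lesssim\min(J^{-2},Ji^{-3/2})$.
\item For $k,R\ge1$, $\sup_y\Prob(D_k=y)\lesssim k^{-2}$ and $\Prob(r_k>R)\lesssim k/\sqrt R$.
\item $G(d)\asymp(1+|d|)^{-1/2}$, and for $d\ne0$,
\[G(d)=g|d|^{-1/2}+O(1/|d|),\qquad\text{where } 2g^2m_0m_\oplus=a.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:h} and \ref{G2}, $|h(e^{i\theta})|\le e^{-c\sqrt{|\theta|}}$ on $[-\pi,\pi]$. Fourier inversion gives the bound $J^{-2}$. For $J\ge2$, exchangeability gives
\[i\,\Prob(\Xi_J=i)=J\sum_l l\,\Prob(\xi=l)\Prob(\Xi_{J-1}=i-l)\lesssim J\sum_l l^{-1/2}\,\Prob(\Xi_{J-1}=i-l).\]
Splitting the last sum at $l=J^2$ shows that it is $O(1/J)$. So $\Prob(\Xi_J=i)\lesssim1/i$ for all $J\geq1$. Using this bound for $l\le i/2$, we see that the same sum is $O(i^{-1/2})$. This proves (1).

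Let $\chi(\theta)=\E^*e^{i\theta X}$. Given the gadget and $*$, each inverted slot contributes a factor $h(e^{i\theta})$ or $h(e^{-i\theta})$, and each inverted atom a factor $e^{\pm i\theta}$. By \ref{G1}, $\chi$ is thus an analytic function of $h(e^{i\theta})$, $h(e^{-i\theta})$ and $\theta$. It is smooth away from $0$, and on each side of $0$ it is a convergent series in $\sqrt{|\theta|}$. Under $\Prob^*$, the mean number of inverted slots on each side of $*$ is $m_\ominus$. Therefore
\[1-\chi(\theta)=m_\ominus c_*\bigl(\sqrt{i\theta}+\sqrt{-i\theta}\bigr)+O(|\theta|)=m_\ominus c_*\sqrt{2|\theta|}+O(|\theta|).\]
By \ref{G3}, $X$ takes every integer value. Hence $G>0$ and $|\chi(\theta)|\le e^{-c\sqrt{|\theta|}}$, which gives the first bound of (2). The second one follows from Markov's inequality, after truncating the sizes of the layers at $R$.

Finally, $G(d)$ is the $d$-th Fourier coefficient of $1/(1-\chi)$. This function differs from $(m_\ominus c_*\sqrt{2|\theta|})^{-1}$ by a function of bounded variation on $[-\pi,\pi]$. The $d$-th coefficient of $|\theta|^{-1/2}$ is $(2\pi|d|)^{-1/2}+O(1/|d|)$. This gives (3) with $g=(2\sqrt\pi\,m_\ominus c_*)^{-1}$, and
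\[2g^2m_0m_\oplus=\frac{m_\oplus(m_\oplus+m_\ominus)}{2\pi m_\ominus^2}=a.\qedhere\]
\end{proof}

For $|d|\ge4$, let $A_d$ be the set where $|x_1|,|x_2|\le|d|^{1/2}$. Set $G_{\log}(y)=G(y)/\log(2+|y|)$.

\begin{lemma}\label{lem:tame}
Let $\mathfrak m$ be tame. For $f=G$ and $f=G_{\log}$, we have $\int f(d-x_1)\,d\mathfrak m\lesssim f(d)$. For $|d|\ge4$, the three quantities
\[|d|^{-1}\mathfrak m(A_d^c),\qquad\int_{A_d^c}G(d-x_1)G(d-x_2)\,d\mathfrak m,\qquad\int G(d-x_1)G(d-x_2)G(d-x_3)\,d\mathfrak m\]
are $O(|d|^{-5/4})$.
\end{lemma}

\begin{proof}
On $|x_1|\le|d|/2$ we have $f(d-x_1)\lesssim f(d)$, and the rest of the first integral is $O(1/(1+|d|))$. Tameness gives $\mathfrak m(A_d^c)\lesssim|d|^{-1/4}$.

Next, bound $G(d-x_1)G(d-x_2)$ by $G(d-x_1)^2+G(d-x_2)^2$. The integral of $G(d-x_i)^2$ over $|x_i|>|d|/2$ is $O(|d|^{-3/2}\log|d|)$, and elsewhere the integrand is $O(1/|d|)$. This bounds the double product. For the triple product, use this bound on $A_d^c$, since $G$ is bounded. On $A_d$, the first two factors give $O(1/|d|)$ and the third one integrates to $O(|d|^{-1/2})$.
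\end{proof}

\subsection{The two models}
Consider the random gadget that is a single atom, two increasing slots or two inverted slots, with respective probabilities $1/2$, $p/2$ and $(1-p)/2$. Then $\Pi^{(n)}$ is the permutation sampled from $\mu^p$, and \ref{G1} and \ref{G2} are clear. For \ref{G3}, note that a layer with $X\ne0$ has no direct sibling. When $X=0$, one of the two fillings $1$ and $21$ of the sibling avoids any given displacement.

Now let $\cali C$ be a standard class. We use a variant of the packed trees of \cite{BBFS}. Call a permutation \emph{indecomposable} if it is not a nontrivial direct sum. A \emph{run} is an increasing sequence of slots. A \emph{simple gadget} is a simple permutation of $\cali C$ with each point replaced by a nonempty run. The \emph{gadgets of $\cali C$} are:
\begin{itemize}
\item the single atom;
\item the simple gadgets;
\item the skew sums of at least two blocks, each of which is an atom, a simple gadget, or a run of length at least two.
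\end{itemize}
The substitution decomposition \cite{AlbertAtkinson} states that a permutation of size at least two is, in exactly one way, a direct sum of indecomposable permutations, a skew sum of permutations that are not skew sums, or an inflation of a simple permutation. It follows that every indecomposable element of $\cali C$ is obtained in exactly one way by filling the slots of a gadget of $\cali C$ with indecomposable elements of $\cali C$.

Set $\beta=1+\kappa$, $\tau=\kappa/\beta$, and $\rho=\tau-\tau^2/(1-\tau)-S(\kappa)$.

\begin{lemma}\label{lem:class}
The weights $\rho^{\#\mathrm{atoms}}\tau^{\#\mathrm{slots}-1}$ form a probability law on the gadgets of $\cali C$, which satisfies \ref{G1}--\ref{G3}. For this law, $\Prob(\Pi=\lambda)=\rho^{|\lambda|}/\tau$ for every indecomposable $\lambda\in\cali C$.
\end{lemma}

\begin{proof}
Let $x$ count atoms and $y$ count slots. Simple gadgets, blocks and gadgets have respective generating functions
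\[s(y)=S\Bigl(\frac y{1-y}\Bigr),\qquad B=x+s(y)+\frac{y^2}{1-y},\qquad H=x+s(y)+\frac{B^2}{1-B}.\]
At $y=\tau$, the derivative of $y^2/(1-y)$ is $\beta^2-1$, and $s'(\tau)=2-\beta^2$ by \eqref{eq:standard}. So the strictly concave function $y-y^2/(1-y)-s(y)$ is maximal at $\tau$, and $\rho>0$.

At $(\rho,\tau)$ we get $B=H=\tau$ and $\partial_yB=\partial_yH=1$. Thus the weights sum to $1$, and the mean number of slots is $1$. Since $\kappa<R_S$ and $\tau<1$, there is an exponential moment. The formula for $\Prob(\Pi=\lambda)$ follows by induction on $|\lambda|$, and it implies \ref{G2}.

Now count gadgets with a marked pair of slots, giving no weight to these two slots. For simple gadgets, increasing and inverted pairs have respective total weights
\[I_\oplus=\beta^4\Occ_{12}(\kappa)+\beta^3S'(\kappa),\qquad I_\ominus=\beta^4\Occ_{21}(\kappa).\]
For runs, increasing pairs have weight $\beta^3$. In a skew sum, a pair either lies in one block, or lies in two blocks and is inverted. Hence
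\begin{align*}
m_\oplus/\tau&=I_\oplus+(\beta^2-1)(I_\oplus+\beta^3)=\beta^6\Occ_{12}(\kappa)+\beta^3,\\
m_\ominus/\tau&=I_\ominus+(\beta^2-1)I_\ominus+\beta^3=\beta^6\Occ_{21}(\kappa)+\beta^3 .
\end{align*}
With \eqref{eq:p}, this completes \ref{G1}.

For \ref{G3}, let $*$ be the first slot of a run of length two in a skew sum. For $x=0$, put one atom on each side of this run. For $x=\pm1$, put one atom on the appropriate side. For $|x|\ge2$, put on the appropriate side a run of two slots, filled with permutations of sizes $1$ and $|x|-1$. By \eqref{eq:xi}, this has probability at least a constant times $(1+|x|)^{-3/2}$. There is only one direct sibling, and we fill it with $1$ or $21$ as before.
\end{proof}

From now on we work with a random gadget satisfying \ref{G1}--\ref{G3}.

\section{Points with a given displacement}\label{sec:u}
For $w\in(0,1]$, set $f_d(\lambda)=1-(1-w)^{N_d(\lambda)}$ and
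\[u(d)=u_w(d)=\E f_d(\Pi).\]
In particular $u_1(d)=\Prob(N_d(\Pi)>0)$. This section is devoted to the following estimate.

\begin{proposition}\label{prop:u}
Uniformly in $w\in(0,1]$, we have $u_w\lesssim wG$, and for $d\ne0$,
\[u_w(d)=\frac{m_0\,G(d)}{1/w+a\log|d|}\Bigl(1+O\Bigl(\frac{\log\ell}{\ell}+|d|^{-1/8}\Bigr)\Bigr),\qquad \ell=2+\frac1w+\log|d| .\]
\end{proposition}

We first write an equation for $u$. Set $P_0(x)=\E\sum_{i\text{ atom}}\mathbf 1[x_i=x]$. Let $\mathfrak m_\oplus$ be the expected sum of $\delta_{(x_i,x_l)}$ over the increasing pairs of slots $i<l$. These two measures are tame, with masses $m_0$ and $m_\oplus$.

\begin{lemma}\label{lem:equation}
We have $u\lesssim wG$ and $u=G*(wP_0-F)$, where $0\le F\lesssim w^2$ and, for $|d|\ge4$,
\begin{equation}\label{eq:F}
F(d)=\int_{A_d}u(d-x_1)u(d-x_2)\,d\mathfrak m_\oplus+O(w^2|d|^{-5/4}).
\end{equation}
\end{lemma}

\begin{proof}
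Write $f^i=f_{d-x_i}(\Pi_i)$, so that $f_d(\Pi)=1-\prod_i(1-f^i)$. Define
\[F(d)=\E\Bigl[\sum_if^i-f_d(\Pi)\Bigr]\ge0.\]
Let $P$ be the law of $X$. Since $x_i$ does not depend on $\Pi_i$, we get
\[u=P*u+wP_0-F.\]
As $N_d(\Pi)>0$ forces $\xi>|d|$, the function $u$ tends to $0$ at infinity. So $P^{*k}*u\to0$ pointwise by \cref{lem:walk}. Iterating the equation gives $u=G*(wP_0-F)$, whence $u\le wG*P_0\lesssim wG$.

By the Bonferroni inequalities,
\[\sum_{i<l}f^if^l-\sum_{i<l<k}f^if^lf^k\le\sum_if^i-f_d(\Pi)\le\sum_{i<l}f^if^l .\]
By \cref{obs:key}, only increasing tuples contribute, and the shifts of such a tuple do not depend on its contents. Integrating out these contents replaces $f^i$ by $u(d-x_i)$ for a slot, and by $w\mathbf 1[x_i=d]$ for an atom. Both are $O(wG(d-x_i))$, so $F\lesssim w^2$.

By \cref{lem:tame}, the triples, and the pairs whose shifts are outside $A_d$, contribute $O(w^2|d|^{-5/4})$. On $A_d$, the pairs that involve an atom contribute nothing.
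\end{proof}

We cut $\Z$ into the shells $\Sigma_0=\{0\}$ and $\Sigma_j=\{2^{j-1}\le|d|<2^j\}$, $j\geq 1$. If $d\in\Sigma_j$, $j\geq3$ and $|x|\le|d|^{1/2}$, then $d-x$ lies in $\Sigma_j$ or in an adjacent shell, and $G(d-x)=G(d)(1+O(2^{-j/2}))$. Moreover,
\begin{equation}\label{eq:shell}
\sum_{d\in\Sigma_j}G(d)^2=2g^2\log2+O(2^{-j/2}).
\end{equation}

\begin{lemma}\label{lem:average}
Suppose that $0\le\nu\le2^{-i}\eta_i$ on $\Sigma_i$ for every $i$. Then, for $d\in\Sigma_j$,
\[\frac{G*\nu(d)}{G(d)}=\sum_{|y|<2^j}\nu(y)+O\Bigl(\sum_{i\ge0}2^{-|i-j|/2}\eta_i\Bigr).\]
\end{lemma}

\begin{proof}
The $\nu$-mass of $\Sigma_i$ is at most $\eta_i$. Let $y\in\Sigma_i$. If $i\le j-2$, then
\[|G(d-y)-G(d)|\lesssim|y||d|^{-3/2}+|d|^{-1}\lesssim2^{-(j-i)/2}G(d).\]
If $i\ge j+2$, then $G(d-y)\lesssim2^{-(i-j)/2}G(d)$. For the remaining shells, use the bound $\sum_{y\in\Sigma_i}(G(d-y)+G(d))\lesssim2^jG(d)$.
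\end{proof}

\begin{proof}[Proof of \cref{prop:u}]
Set $M_j=m_0w-\sum_{|y|<2^j}F(y)$ and $M_{-1}=m_0w$. This sequence is nonincreasing. By \cref{lem:average}, $G*P_0=G\cdot(m_0+O(2^{-j/4}))$ on $\Sigma_j$.

We first assume $w\le w_0$, where $w_0$ is a small constant. Set
\[\phi_j=\max_{\Sigma_j}\frac uG,\qquad\Phi_j=\sup_{i\ge0}2^{-|i-j|/16}\phi_i .\]
Then $\Phi_i\le2^{|i-j|/16}\Phi_j$. Since $u(0)\ge w\Prob(\Pi=1)$, we also have $w2^{-j/16}\lesssim\Phi_j\lesssim w$. So \eqref{eq:F} gives $F\lesssim2^{-j}\Phi_j^2$ on $\Sigma_j$. By \cref{lem:average},
\begin{equation}\label{eq:envelope}
\frac uG=M_j+O\bigl(\Phi_j^2+w2^{-j/4}\bigr)\ \text{ on }\Sigma_j,\qquad M_{j-1}-M_j\lesssim\Phi_j^2 .
\end{equation}
Insert the first estimate into the definition of $\Phi_j$. The error terms are handled by $\Phi_i^2\lesssim w2^{|i-j|/16}\Phi_j$ and $w\lesssim M_{-1}$, and we get
\[\Phi_j\le C\sup_{i\ge-1}2^{-|i-j|/16}\max(M_i,0)+Cw\,\Phi_j .\]
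For $w_0$ small, the last term is absorbed by the left-hand side.

We claim that $M_j\ge2^{-1/16}M_{j-1}$ for all $j\ge0$. If this holds for the indices less than $j$, then the last display gives $\Phi_j\lesssim M_{j-1}$. Hence $M_{j-1}-M_j\lesssim wM_{j-1}$, which proves the claim for $w_0$ small. It follows that $\Phi_j\lesssim M_j$ and $w2^{-j/16}\lesssim M_j$. So \eqref{eq:envelope} becomes
\begin{equation}\label{eq:uM}
\frac uG=M_j\bigl(1+O(M_j+2^{-j/8})\bigr)\quad\text{on $\Sigma_j$ and on the adjacent shells.}
\end{equation}

Insert this into \eqref{eq:F} and sum over $\Sigma_j$, using \eqref{eq:shell}. With $b=2g^2m_\oplus\log2=(a/m_0)\log2$, we obtain
\[M_{j-1}-M_j=bM_j^2\bigl(1+O(M_j+2^{-j/8})\bigr),\]
and therefore
\begin{equation}\label{eq:riccati}
\frac1{M_j}-\frac1{M_{j-1}}=b+O(M_j+2^{-j/8}).
\end{equation}
For $w_0$ small, these increments exceed $b/2$ after a bounded number of steps. So $M_j\lesssim1/(1/w+j)$. Summing \eqref{eq:riccati} then gives
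\[\frac1{M_j}=\frac1{m_0w}+bj+O(\log(2+j)).\]
Together with \eqref{eq:uM}, this is the desired estimate.

Now let $w>w_0$. The function $w\mapsto u_w(d)$ is nondecreasing and concave, and it vanishes at $0$. Thus $u_{w_0}\le u_w\le u_{w_0}/w_0$, and $u_w\asymp G/j$ on $\Sigma_j$ for large $j$. By \eqref{eq:F} and \cref{lem:average}, $u/G=M_j+O(j^{-2})$ on $\Sigma_j$. So $M_j\asymp1/j$ for large $j$, and \eqref{eq:uM} and \eqref{eq:riccati} hold for such $j$. We conclude as before. For bounded $j$ the statement reduces to $u\lesssim G$.
\end{proof}

\section{Survival along the ancestral line}\label{sec:survival}
Fix $w_-,w_+\in(0,1]$, and set $\bar w=\max(w_-,w_+)$. The \emph{weight} of a layer shifted by $y$ is
\[\omega(y)=(1-w_-)^{n^-(y)}(1-w_+)^{n^+(y)}.\]
Let $\omega_i$ be the weight function of $\Lambda_i$, and set $W_k=\prod_{i=1}^k\omega_i(D_{i-1})$. We think of $W_k$ as a survival probability: let $\zeta\geq1$ be a random time such that $\Prob(\zeta>k\mid(\Lambda_i)_{i\geq1})=W_k$.

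\begin{proposition}\label{prop:survival}
\begin{enumerate}
\item Let $t_-,t_+>0$. If $w_\pm\sim t_\pm/\log n$ and $k=n^{1/2+o(1)}$, then
\[\E W_k\xrightarrow[n\to\infty]{}\frac1{(1+at_-)(1+at_+)}.\]
\item If $w_-=w_+=w$ is fixed, then $(\log k)^2\,\E W_k$ converges to a limit in $(0,\infty)$.
\end{enumerate}
\end{proposition}

We study the place of the killing rather than its time. Set
\[\Gamma(d)=\sum_{k\ge0}\Prob(\zeta>k,\ D_k=d),\quad\nu(d)=\Prob(\zeta<\infty,\ D_\zeta=d),\quad K_j=1-\sum_{|d|<2^j}\nu(d).\]
The Markov property gives
\begin{equation}\label{eq:Gamma}
\Gamma=G-G*\nu,\qquad\nu(d)=\E^*\bigl[\Gamma(d-X)\,(1-\omega(d-X))\bigr].
\end{equation}

Let $\mathfrak m_-$ be the $\Prob^*$-expected sum of $\delta_{(X,X-x_l)}$ over the direct slots $l<*$. Define $\mathfrak m_+$ in the same way with $l>*$. Both measures are tame, with mass $m_\oplus$.

We expand $1-\omega$ with the Bonferroni inequalities, now to first order. By \cref{obs:key}, the content of a direct sibling $l$ affects neither $X$ nor $x_l$. The same holds for the two contents in each nonzero term of second order. Arguing as in \cref{lem:equation}, with $\Gamma\le G$, we obtain $\nu\lesssim\bar w$ and, for $|d|\geq4$,
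\begin{equation}\label{eq:nu}
\nu(d)=\sum_{\pm}\int_{A_d}\Gamma(d-x_1)\,u_{w_\pm}(x_2-d)\,d\mathfrak m_\pm+O(\bar w|d|^{-5/4}).
\end{equation}
The first-order upper bound, \cref{prop:u} and \cref{lem:tame} also give
\begin{equation}\label{eq:V}
V(y):=\E^*[1-\omega(y)]\lesssim G_{\log}(y),\qquad\E^*[1-\omega(d-X)]\lesssim G(d).
\end{equation}

For $j\geq3$, let $v_j$ be the sum over $d\in\Sigma_j$ of the main term of \eqref{eq:nu}, with $\Gamma$ replaced by $G$. By \cref{prop:u} and \eqref{eq:shell},
\begin{equation}\label{eq:v}
v_j=\sum_\pm\frac{a\log2}{1/w_\pm+aj\log2}\Bigl(1+O\Bigl(\frac{\log\ell_\pm}{\ell_\pm}+2^{-j/8}\Bigr)\Bigr),\qquad\ell_\pm=2+\frac1{w_\pm}+j.
\end{equation}

\begin{lemma}\label{lem:timespace}
For $k\ge1$ and $R=2^j$,
\[K_j-Ck/\sqrt R\ \le\ \E W_k\ \le\ K_j+C\sqrt R/k.\]
Moreover $\E W_k\gtrsim(\log k)^{-C}$ for $k\ge3$.
\end{lemma}

\begin{proof}
We have $\E W_k=\Prob(\zeta>k)$ and $1-K_j=\Prob(\zeta<\infty,\ |D_\zeta|<R)$. The lower bound follows from
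\[\Prob(\zeta\le k,\ |D_\zeta|\ge R)\le\Prob(r_k\ge R)\lesssim k/\sqrt R.\]
For the upper bound, \cref{lem:walk} and \eqref{eq:V} give $\Prob(\zeta=i+1,\ D_\zeta=d)\lesssim i^{-2}G(d)$. It remains to sum over $i\ge k$ and $|d|<R$.

Set $q(y,x)=\E^*[\omega(y)\mid X=x]$. By \ref{G3} and the tameness of the law of $X$, the function $q$ is bounded away from $0$. So $q\ge e^{-C(1-q)}$. Conditioning on the shifts and using Jensen's inequality,
\[\E W_k=\E\prod_{i=1}^kq(D_{i-1},X_i)\ge\exp\Bigl(-C\sum_{i<k}\E V(D_i)\Bigr).\]
The last sum is at most $\sum_{|y|\le k^2}G(y)V(y)+k\sup_{|y|>k^2}V(y)$, which is $O(1+\log\log k)$.
\end{proof}

\begin{proof}[Proof of \cref{prop:survival}]
We apply \cref{lem:timespace} with $2^j$ of order $k^2(\log k)^{6}$ for the lower bound, and of order $k^2(\log k)^{-6}$ for the upper bound. The errors are then $O((\log k)^{-3})$, and in both cases $j\log2\sim2\log k$. So it is enough to estimate $K_j$.

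(1) By \eqref{eq:nu}, $\nu\lesssim2^{-j}\bar w$ on $\Sigma_j$. By \eqref{eq:Gamma} and \cref{lem:average}, $\Gamma/G=K_j+O(\bar w)$ on $\Sigma_j$ and on the adjacent shells. Summing \eqref{eq:nu} over $\Sigma_j$ gives, for $j\geq3$,
\[K_{j-1}=(1+v_j)K_j+O(\bar w^2+\bar w2^{-j/4}).\]
We have $K_2=1-O(\bar w)$, $v_j=O(\bar w)$ and $\bar w\asymp1/\log n$. Hence, if $j\log2\sim\log n$,
\[K_j=\exp\Bigl(-\sum_{i=3}^jv_i\Bigr)+o(1).\]
By \eqref{eq:v}, the sum converges to $\sum_\pm\int_0^1\frac{a\,ds}{1/t_\pm+as}=\sum_\pm\log(1+at_\pm)$.

(2) Here constants may depend on $w$ and on the exponent $s$ below. By \eqref{eq:v}, $v_j=2/j+O(j^{-2}\log j)$. So $\Theta_j=\prod_{i=3}^j(1+v_i)$ is asymptotic to a positive constant times $j^2$. We show that $\Theta_jK_j$ has a positive finite limit.

Call $s\ge0$ \emph{admissible} if $\Gamma\lesssim(1+j)^{-s}G$ on $\Sigma_j$ for all $j$. For such an $s$, \eqref{eq:nu} and \cref{prop:u} give $\nu\lesssim2^{-j}(1+j)^{-s-1}$ on $\Sigma_j$. By \cref{lem:average},
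\begin{equation}\label{eq:boot1}
\Gamma/G=K_j+O(j^{-s-1})\quad\text{on $\Sigma_j$ and on the adjacent shells.}
\end{equation}
Summing \eqref{eq:nu} over $\Sigma_j$ gives $K_{j-1}=(1+v_j)K_j+O(j^{-s-2})$, that is,
\begin{equation}\label{eq:boot2}
\Theta_jK_j-\Theta_{j-1}K_{j-1}=O(j^{-s}).
\end{equation}

The value $s=0$ is admissible. So $K_j\lesssim1/j$ by \eqref{eq:boot2}, and $s=1$ is admissible by \eqref{eq:boot1}. This gives in turn $K_j\lesssim j^{-2}\log j$, so that $s=3/2$ is admissible. Then \eqref{eq:boot2} shows that $\Theta_jK_j$ converges.

Suppose that the limit is $0$, and let $s>1$ be admissible. Summing \eqref{eq:boot2} from $j$ to infinity gives $K_j\lesssim j^{-s-1}$, so that $s+1$ is admissible. Thus $K_j$ decays faster than every power of $j$. But \cref{lem:timespace} with $k=R=2^j$ gives $K_j\gtrsim j^{-C}$, a contradiction.
\end{proof}

\section{Conditioning on the size}\label{sec:size}
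We now compare a permutation of fixed size with the sequence of layers. This is done by following the largest subtree, as in the classical description of large conditioned Galton--Watson trees \cite{Janson}.

\subsection{Peeling layers}
Let $k\geq1$ and $1\le R\le n/8$. On the event $\{r_k\le R\}$, put each of $\Lambda_2,\dots,\Lambda_k$ in the empty slot of the previous layer, starting from $\Lambda_1$. Fill the last empty slot with an independent copy of $\Pi^{(n-r_k)}$, called the \emph{core}. Call the result $\widetilde\Pi$.

For a uniform permutation of a class, we need one more outer layer $\Lambda_0$. It is a direct sum in which the empty slot has, on each side, an independent number of copies of $\Pi$, equal to $m\geq0$ with probability $(1-\tau)\tau^m$. Its shift is $0$. We count its size in $r_k$, and \cref{lem:walk}(2) remains valid. We write $\widetilde\sigma$ for the permutation of size $n$ built from $\Lambda_0,\dots,\Lambda_k$ and the core. For samples from $\mu^p$, the layer $\Lambda_0$ is empty and $\widetilde\sigma=\widetilde\Pi$.

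\begin{lemma}\label{lem:peel}
For every function $\Psi$ with values in $[0,1]$,
\[\E\Psi(\Pi^{(n)})=\bigl(1+O(R/n)\bigr)\,\E[\Psi(\widetilde\Pi);\,r_k\le R]+O(k/\sqrt R).\]
The same holds with $\sigma_n$ and $\widetilde\sigma$ in place of $\Pi^{(n)}$ and $\widetilde\Pi$.
\end{lemma}

\begin{proof}
Different choices of the layers and of the core give different trees, since at each step only one content has size larger than $n/2$. The probability of such a tree under $\Pi^{(n)}$ equals its probability in our construction multiplied by
\[\vartheta=\frac{\Prob(\xi=n-r_k)}{\Prob(\xi=n)}\in\Bigl[1-\frac Cn,\ 1+\frac{CR}n\Bigr],\]
where we used \eqref{eq:xi}. The remaining trees have total probability $1-\E[\vartheta;\,r_k\le R]$, which is at most $C/n+Ck/\sqrt R$.

For a class, $|\cali C_n|\rho^n$ is the coefficient of $x^n$ in $\tau h(x)/(1-\tau h(x))$. By singularity analysis, it equals $\tau(1-\tau)^{-2}\Prob(\xi=n)(1+O(1/n))$. The same argument applies, with
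\[\vartheta=\frac{\tau\,\Prob(\xi=n-r_k)}{(1-\tau)^2|\cali C_n|\rho^n}.\qedhere\]
\end{proof}

\begin{observation}\label{obs:far}
On $\{r_k\le R\}$, a point of an inverted sibling is inverted with the whole core. So its displacement exceeds $n-2R>n/2$ in absolute value. The points of the left direct siblings have positions at most $R$, and those of the right direct siblings have positions larger than $n-R$. The core is shifted by $D_k$.
\end{observation}

\subsection{The core}
It remains to show that the core rarely contains a fixed point. We start with macroscopic shifts.

\begin{lemma}\label{lem:macro}
For each $\delta>0$, we have $\Prob(N_d(\Pi^{(n)})>0)\to0$ uniformly in $\delta n\le|d|\le n/2$.
\end{lemma}

\begin{proof}
We treat $d>0$, the other case being symmetric. Constants may depend on $\delta$.

Let $\mathbf Q$ be the measure obtained by sampling $\Pi$ and summing over all choices of a marked point. It can be described by following the ancestral line of the marked point. We choose $m\ge0$ with the counting measure, then $m$ independent layers, and finally a gadget with a distinguished atom, under a measure of mass $m_0$. We call \emph{skeleton} the list of these $m+1$ gadgets with their distinguished points, and write $J$ for their total number of points.

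Given the skeleton, the contents of the remaining slots are independent copies of $\Pi$. Each content lies in one of the four quadrants around the marked point. The numbers of points $Z_{SW},Z_{NW},Z_{NE},Z_{SE}$ in these quadrants are thus conditionally independent. Each is a sum of at most $J$ copies of $\xi$ and of a number of atoms that is at most $J$.

Let $E$ be the event that the marked point is the leftmost point with displacement $d$. Then
\[\mathbf Q(E)=u_1(d),\qquad\mathbf Q(E,\ \xi=n)=\Prob(N_d(\Pi)>0,\ \xi=n).\]
Fix $L\geq1$ and let $k=\lfloor\sqrt n/L\rfloor$. We split according to the length of the ancestral line.

\emph{Case 1: $m\le k$.} By \ref{G1}, the skeletons with $J>d/32$ have total mass $O(ke^{-cn})$. For the others, the event $E\cap\{\xi=n\}$ requires
\[Z_{SE}=Z_{NW}+d,\qquad 2Z_{NW}+(Z_{SW}+Z_{NE})=n-1-d\ge n/4 .\]
By \cref{lem:walk}(1), the first equation has probability $O(Jn^{-3/2})$ given the three other variables. In the second equation, one of the two summands is at least $n/8$. Conditioning on the other one shows that this equation has probability $O(Jn^{-3/2})$ as well. The second moment of $J$ is $O((m+1)^2)$, so this case contributes
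\[O(k^3n^{-3})=O(L^{-3}n^{-3/2}).\]

\emph{Case 2: $m>k$.} Since $m_\oplus>0$, each layer has a slot in the north-east quadrant with positive probability. So for a small $c>0$, the skeletons with $m>k$ and fewer than $cm$ such slots have total mass $O(e^{-c'k})$.

The event $E$ does not depend on the contents of the north-east slots. Indeed, these contents affect neither the position nor the value of the marked point and of the south-west points, while north-west points always have a larger displacement than the marked point. Given everything else, \cref{lem:walk}(1) shows that $\xi=n$ has probability $O(k^{-2})$. So by \cref{prop:u}, this case contributes
\[O\bigl(k^{-2}u_1(d)\bigr)=O\bigl(L^2n^{-3/2}/\log n\bigr).\]

We divide by $\Prob(\xi=n)\asymp n^{-3/2}$, and let $n$ and then $L$ tend to infinity.
\end{proof}

\begin{proposition}\label{prop:core}
If $|d|\le n/4$ and $|d|=n^{1-o(1)}$, then $\Prob(N_d(\Pi^{(n)})>0)\to0$.
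\end{proposition}

\begin{proof}
Apply \cref{lem:peel} with $k=\lfloor\delta\sqrt n\rfloor$ and $R=\delta n$, where $\delta\le1/8$ is fixed. The additive error is $O(\sqrt\delta)$. By \cref{obs:far}, a point of $\widetilde\Pi$ with displacement $d$ lies in a direct sibling or in the core.

By \eqref{eq:V} with $w_\pm=1$, the first possibility has probability at most
\[\sum_{i<k}\E V(D_i-d)\lesssim\sum_{|y|\le n}G(y+d)G_{\log}(y)+\frac k{\sqrt n\log n}\lesssim\frac{1+\log(n/|d|)}{\log|d|}.\]
For the last inequality, split the sum at $|y|=|d|/2$ and $|y|=2|d|$. This bound tends to $0$.

The second possibility means that the core, taken alone, has a point with displacement $d-D_k$. On $\{r_k\leq R\}$ we have $|d-D_k|\le(n-r_k)/2$. By \cref{lem:walk}(2), $\Prob(|d-D_k|<\delta^3n)=O(\delta)$. Outside this event, \cref{lem:macro} applies to the core. So the upper limit of our probability is $O(\sqrt\delta)$, and $\delta$ is arbitrary.
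\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We apply \cref{lem:peel} to $\sigma_n$ with
\[k=\lfloor\sqrt n\,(\log n)^{-4}\rfloor,\qquad R=n/\log n.\]
By \cref{lem:walk}(2), the event
\[\cali G=\bigl\{r_k\le R,\ |D_k|\ge n(\log n)^{-11}\bigr\}\]
has probability $1-O((\log n)^{-3})$. Given the layers, and uniformly on $\cali G$, \cref{prop:core} shows that the core contains a fixed point of $\widetilde\sigma$ with probability $o(1)$.

Let $\omega_0$ be the weight of $\Lambda_0$ at $y=0$. It is independent of $W_k$. Set $\Psi=(1-w_-)^{\Fix^-}(1-w_+)^{\Fix^+}$. By \cref{obs:far}, on $\{r_k\le R\}$ we have $\Psi(\widetilde\sigma)\le\omega_0W_k$, with equality when the core contains no fixed point. Therefore, uniformly in $w_\pm$,
\begin{equation}\label{eq:final}
\E\Bigl[(1-w_-)^{\Fix^-(\sigma_n)}(1-w_+)^{\Fix^+(\sigma_n)}\Bigr]=(1+o(1))\,\E\omega_0\,\E W_k+O\bigl((\log n)^{-3}\bigr).
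\end{equation}
The factor $\E\omega_0$ is positive, since $\Lambda_0$ is empty with positive probability. It tends to $1$ as $w_\pm\to0$.

\begin{proof}[Proof of \cref{thm:main}]
Take $1-w_\pm=e^{-t_\pm/\log n}$ with $t_\pm>0$. By \eqref{eq:final} and \cref{prop:survival}(1), the Laplace transform of $(\Fix^-(\sigma_n),\Fix^+(\sigma_n))/\log n$ converges to $(1+at_-)^{-1}(1+at_+)^{-1}$. This is the first claim. The second one follows from \cref{lem:peel} and \cref{obs:far}, since with probability $1-o(1)$ the event $\cali G$ holds and the core contains no fixed point.
\end{proof}

\begin{proof}[Proof of \cref{thm:local}]
Take $w_-=w_+=1-z$ with $z\in[0,1)$. By \eqref{eq:final} and \cref{prop:survival}(2),
\[(\log n)^2\,\E z^{\Fix(\sigma_n)}\]
converges to a positive finite limit. These power series in $z$ have nonnegative coefficients, so they are locally uniformly bounded in the open unit disc. By Vitali's theorem, each coefficient converges to some $c_m<\infty$. The case $z=0$ gives $c_0>0$.

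In both models, adding $m$ fixed points in front of a permutation of size $n-m$ shows that
\[\Prob(\Fix(\sigma_n)=m)\ge c(m)\,\Prob(\Fix(\sigma_{n-m})=0)\]
for large $n$, with $c(m)>0$. So $c_m>0$.
\end{proof}

\begin{proof}[Proof of \cref{cor:dfinite}]
Let $\Delta(x)$ be the generating function of the derangements of $\cali C$. By \cref{thm:local}, its coefficients are asymptotic to $C\rho^{-n}n^{-3/2}(\log n)^{-2}$. By the Abelian theorem for power series, as $x$ increases to $\rho$,
\begin{equation}\label{eq:abel}
\Delta'(x)\sim C'(\rho-x)^{-1/2}\,|\log(\rho-x)|^{-2},\qquad C'>0.
\end{equation}

A D-finite series with integer coefficients and positive radius of convergence is a $G$-function. By the theorem of Andr\'e, Chudnovsky and Katz, its minimal differential equation has only regular singular points, with rational exponents (see \cite{Garoufalidis}). So if $\Delta$ were D-finite, then near $\rho$ its derivative would be a finite sum of terms
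\[(\rho-x)^s\,(\log(\rho-x))^m\,f(x),\]
with $s$ rational, $m$ a nonnegative integer, and $f$ holomorphic at $\rho$. A nonzero sum of this kind is asymptotic to a constant times $(\rho-x)^s|\log(\rho-x)|^m$, for some rational $s$ and some integer $m\ge0$. This contradicts \eqref{eq:abel}.
\end{proof}

\end{document}
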